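\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Zbb}{\mathbb{Z}}
\newcommand{\Qbb}{\mathbb{Q}}
\newcommand{\Cbb}{\mathbb{C}}
\newcommand{\Fbb}{\mathbb{F}}
\newcommand{\Qac}{\overline{\mathbb{Q}}}
\newcommand{\Fac}{\overline{\mathbb{F}}}
\newcommand{\pfrak}{\mathfrak{p}}
\newcommand{\Fal}{\mathrm{Fal}}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Pic}{Pic}

\title{On a theorem of Chen, Lu and Zuo}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chen, Lu and Zuo bounded the genus of a curve over a number field whose
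Jacobian has an isogeny of bounded degree to a power of an elliptic curve of
bounded height. Their proof combines Arakelov theory with Sato-Tate
equidistribution. We give a short proof that uses neither. The curve is shown
to stay smooth modulo one prime chosen in advance, and its points are then
counted. The Sato-Tate hypothesis and the hypothesis on the field of definition
of the curve both turn out to be unnecessary.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec-intro}

Ekedahl and Serre \cite{ES} asked whether a curve of arbitrarily large genus
can have a Jacobian isogenous to a product of elliptic curves. The main result
of Chen, Lu and Zuo \cite[Theorem 1.2]{CLZ} answers this for powers of one
elliptic curve, under arithmetic bounds on the elliptic curve and the isogeny.
Following the work of Kukulies \cite{Kuk} over function fields, they use
Sato-Tate equidistribution to produce many singular points in the reductions of
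the curve, and Arakelov theory to show that there cannot be so many.

We observe that it suffices to exclude a single singular fibre. Such a fibre
would give an orthogonal projector on the reduced Jacobian. At a suitable
ordinary prime, a few lines of linear algebra show that every such projector
lifts to characteristic zero, where the irreducibility of the theta divisor
forbids it.

Section \ref{sec-reduction} recalls the classical facts that are needed.
Section \ref{sec-bounds} proves the following theorem. Curves are smooth,
projective and geometrically connected, and isogenies need not respect
polarizations.

\begin{theorem}\label{thm-main}
For all $c,d,H>0$ there is a constant $G=G(c,d,H)$ with the following property.
Let $E$ be an elliptic curve over a number field of degree at most $d$, with
Faltings height $h_\Fal(E)\le H$. If $C$ is a curve of genus $g$ over $\Qac$,
and there is an isogeny $\Jac(C)\to E^g$ over $\Qac$ of degree at most $c$,
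then $g\le G$.
\end{theorem}

This contains \cite[Theorem 1.2]{CLZ}, which assumes in addition that $E$
satisfies Sato-Tate equidistribution and that $C$ is defined over the same
number field as $E$. The method also gives \cite[Theorem 1.3]{CLZ}, again with
no condition on the field of definition of $C$:

\begin{theorem}\label{thm-cm}
Let $c,d>0$. Up to isomorphism, only finitely many curves over $\Qac$, of all
positive genera together, have a Jacobian with an isogeny of degree at most $c$
to a product of CM elliptic curves, each defined over a number field of degree
at most $d$.
\end{theorem}

Several ingredients have a history. Bounding the genus over a finite field by
counting points is well known, cf.\ \cite{Ser97,Kuk,EHR}, and the count we use
is the one in \cite{Kuk,CLZ}. Park \cite[\S4.2]{Park} counts points at a
supersingular prime in order to avoid the Sato-Tate hypothesis, but the version
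of Theorem \ref{thm-main} stated there assumes that $C$ has good reduction
wherever its Jacobian does. Bad reduction of CM curves has been controlled
through the splitting of the reduced Jacobian by Goren and Lauter \cite{GL} in
genus two, by \cite{BCL,KLL} in genus three, and by Lorenzo Garc\'ia,
Ritzenthaler and Rodr\'iguez Villegas \cite{LRV} for squares of CM elliptic
curves. The persistence of indecomposability under extension of scalars is also
an old theme for definite lattices, see for instance \cite{Bay}. What is added
here is Proposition \ref{prop-key}, which provides one prime for all genera at
once, with or without CM.

\begin{remark}
The question of Ekedahl and Serre itself remains open; an example of genus
$1777$ was recently found by Auffarth \cite{Auf}. The preprint \cite{Chen}
announces the Coleman-Oort conjecture for $g\ge1000$, which is a finiteness
statement in each fixed genus and is not used here. The results of \cite{CLZ}
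on weakly special subvarieties of positive dimension and on CM factors of
higher dimension are outside the scope of this note.
\end{remark}

\section{Reduction of Jacobians}\label{sec-reduction}

Endomorphism rings and decomposability always refer to an algebraic closure of
the ground field. A principally polarized abelian variety $(J,\theta)$ is
\emph{decomposable} if it is a product of two nonzero principally polarized
abelian varieties. This happens exactly when $\End(J)$ contains an element
$e\ne0,1$ with
\[
e^2=e,\qquad e^\vee\theta=\theta e,
\]
the factors being the images of $e$ and $1-e$. We call a solution of these two
equations a \emph{projector}. A Jacobian with its canonical polarization is
indecomposable, since its theta divisor is irreducible.

Let $\pfrak$ be a prime of a number field $F\subset\Qac$, of residue
characteristic $p$, and extend it to a place of $\Qac$. If an abelian variety
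$B$ has good reduction there, we write $B_0$ for the reduction. Good reduction
is preserved by $F$-isogenies. Reduction is injective on homomorphisms and
compatible with duals and polarizations, and it identifies $B[m]$ with $B_0[m]$
when $p\nmid m$; cf.\ \cite{ST}. We denote a homomorphism and its reduction by
the same letter. For $e\in\End(B_0)$ and $p\nmid m$ we have
\begin{equation}\label{eq-saturated}
me\in\End(B)\quad\Longrightarrow\quad e\in\End(B).
\end{equation}
Indeed $me$ kills $B_0[m]$, hence $B[m]$, so it is divisible by $m$ in
$\End(B)$.

We use two classical theorems on Jacobians. The first is the description of
stable reduction of compact type: the special fibre is a tree of smooth curves,
and its $\Pic^0$ is the product of their Jacobians.

\begin{theorem}[cf.\ {\cite{Hoyt}, \cite[\S2]{DM}, \cite[Chapter 9]{BLR}}]
\label{thm-stable}
If the Jacobian of a curve over $\Qac$ has good reduction at a place above $p$,
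then its reduction is, as a principally polarized abelian variety over
$\Fac_p$, a product of Jacobians of curves.
\end{theorem}

The second is the precise form of Torelli's theorem. It frees us from keeping
track of the field of definition of the curve.

\begin{theorem}[Serre, {\cite[Appendix]{Lau}}; see also {\cite[\S1.1]{LRZ}}]
\label{thm-torelli}
Let $(B,\theta)$ be a principally polarized abelian variety over $\Fbb_p$ which
becomes the Jacobian of a curve over $\Fac_p$. Then there is a curve $D$ over
$\Fbb_p$ whose Jacobian is $B$ or its quadratic twist. In particular
$\Jac(D)\simeq B$ over $\Fbb_{p^2}$.
\end{theorem}

\section{Bounds for the genus}\label{sec-bounds}

Theorem \ref{thm-main} is proved in \S\ref{subsec-self}, and Theorem
\ref{thm-cm} in \S\ref{subsec-variant}.

\subsection{The self-product case}\label{subsec-self}

Fix an elliptic curve $E$ over $\Qac$ and an integer $n\ge1$. Choose a model of
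$E$ over a number field $F$ so large that the endomorphisms of $E$ and the
points of $E[3]$ and $E[n]$ are defined over $F$.

\begin{definition}\label{def-admissible}
A prime $\pfrak\nmid n$ of $F$ with residue field $\Fbb_p$ is \emph{admissible}
if $E$ has good reduction at $\pfrak$, the ring $R=\End(E_0)$ is an imaginary
quadratic order, and one of the following holds:
\begin{itemize}
\item[(a)] $R=\End(E)$;
\item[(b)] $\End(E)=\Zbb$, and the discriminant $\Delta$ of $R$ satisfies
$|\Delta|>n^2$.
\end{itemize}
\end{definition}

A number field has infinitely many primes of degree one, and almost all of them
are admissible by Lemma \ref{lem-prime} below. Any one of them gives a bound:

\begin{theorem}\label{thm-fixed}
Let $\pfrak$ be admissible, with residue field $\Fbb_p$. If $C$ is a curve of
genus $g$ over $\Qac$, and there is an isogeny $\Jac(C)\to E^g$ whose kernel is
killed by $n$, then $g\le p^8+1$.
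\end{theorem}

\begin{proposition}
Theorem \ref{thm-fixed} implies Theorem \ref{thm-main}.
\end{proposition}

\begin{proof}
By \cite[Proposition 2.1]{Sil86}, the Weil height $h$ of $j(E)$ satisfies
\[
h\le 12h_\Fal(E)+6\log(1+h)+O(1)
\]
with an absolute implied constant. So $j(E)$ has bounded height and degree, and
Northcott's theorem leaves finitely many $E$ up to $\Qac$-isomorphism. The
kernel of an isogeny is killed by its degree. We may therefore take for $G$ the
largest of the bounds obtained for these curves $E$ and the integers
$1\le n\le c$.
\end{proof}

For comparison, the argument of \cite{CLZ} estimates a weighted count of the
singular points in all the reductions of $C$ in two ways:
\begin{itemize}
\item it is $O(g)$, by the arithmetic Noether formula, the inequality
$\omega^2\ge0$, Wilms' bound for the $\delta$-invariant, and the behaviour of
the Faltings height under isogeny;
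\item it is at least of order $g\log g$, by counting points on the components
of the fibres, Sato-Tate equidistribution, and the prime ideal theorem.
\end{itemize}
We keep the point count, at one prime, and replace the rest by the following
statement, which involves no curve.

\begin{proposition}\label{prop-key}
Let $(J,\theta)$ be an indecomposable principally polarized abelian variety
over $\Qac$, and let $\varphi:J\to A=E^g$ be an isogeny whose kernel is killed
by $n$. Then $(J,\theta)$ has a model over $F$ which is $F$-isogenous to $A$,
and its reduction at an admissible prime is indecomposable.
\end{proposition}

\begin{proof}
Let $\psi:A\to J$ be the isogeny with $\psi\varphi=n$ and $\varphi\psi=n$. Its
kernel lies in $A[n]$, so it consists of $F$-rational points. Hence
$J=A/\ker\psi$ and $\psi$ descend to $F$. Identify $A^\vee$ with $A$ by the
product polarization, so that the dual of a matrix $X$ of endomorphisms is its
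conjugate transpose ${}^t\overline X$. The polarization
\[
P=\psi^\vee\theta\psi\in M_g(\End(E))
\]
is a positive definite Hermitian matrix. As $P$ and $\psi$ are defined over
$F$, so is $\theta$. This gives the model.

Let $e$ be a projector of the reduction $(J_0,\theta)$, and put
$X=\psi^{-1}e\psi$. Then
\[
nX=\varphi e\psi\in M_g(R),\qquad X^2=X,\qquad {}^t\overline XP=PX.
\]
We claim that $nX\in\End(A)$. In case (a) there is nothing to prove.

In case (b), embed $R$ in $\Cbb$ and equip $\Cbb^g$ with the inner product
${}^t\overline uPv$. The equations above say that $X$ is an orthogonal
projection. Since $P$ is \emph{real}, the entrywise conjugate $\overline X$ is
an orthogonal projection too. Thus $X-\overline X$ is self-adjoint with
spectrum in $[-1,1]$. Now $r-\overline r\in\Zbb\sqrt\Delta$ for every $r\in R$,
so
\[
Y=\frac{n}{\sqrt\Delta}\,(X-\overline X)
\]
has integer entries. It is diagonalizable, and its eigenvalues have absolute
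value at most $n/\sqrt{|\Delta|}<1$. Its powers are therefore integer matrices
tending to zero. So $Y$ is nilpotent, and being diagonalizable it is zero.
Hence $X$ is real and $nX\in M_g(\Zbb)=\End(A)$, as claimed.

It follows that $n^2e=\psi(nX)\varphi$ lies in $\End(J)$, and then
$e\in\End(J)$ by \eqref{eq-saturated}. Since reduction is injective, $e$ is a
projector of $(J,\theta)$. So $e=0$ or $e=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-fixed}]
We may assume $g\ge2$. Apply Proposition \ref{prop-key} to $J=\Jac(C)$. The
reduction $(J_0,\theta)$ is defined over $\Fbb_p$, is $\Fbb_p$-isogenous to
$E_0^g$, and is indecomposable. By Theorem \ref{thm-stable} it is the Jacobian
of a single curve over $\Fac_p$. By Theorem \ref{thm-torelli} there is then a
curve $D$ of genus $g$ over $\Fbb_p$ whose Jacobian is isogenous to $E_0^g$
over $\Fbb_{p^2}$.

Let $\gamma,\overline\gamma$ be the Frobenius eigenvalues of $E_0$ over
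$\Fbb_p$. Two of the five numbers $1,\gamma^2,\gamma^4,\gamma^6,\gamma^8$ make
an angle of at most $2\pi/5<\pi/2$. So for some $k\in\{2,4,6,8\}$ the integer
$t=\gamma^k+\overline\gamma^k$ is positive. Weil's formula gives
\begin{equation}\label{eq-count}
0\le\#D(\Fbb_{p^k})=p^k+1-gt,
\end{equation}
and hence $g\le p^8+1$.
\end{proof}

\begin{remark}
The bound is effective, and it depends on the exponent of the kernel rather
than on its order. For example, let $E$ be the Fermat cubic, $n=3$ and
$F=\Qbb(\sqrt{-3})$. A prime above $7$ is admissible, and $\#E_0(\Fbb_7)=9$
gives $\gamma^4+\overline\gamma^4=71$. By \eqref{eq-count}, a curve with an
isogeny $\Jac(C)\to E^g$ whose kernel is killed by $3$ has genus at most $33$.
\end{remark}

It remains to check that admissible primes exist. This concerns only the
elliptic curve.

\begin{lemma}\label{lem-prime}
All but finitely many primes of degree one of $F$ are admissible.
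\end{lemma}

\begin{proof}
Let $\pfrak$ be a prime of good reduction with residue field $\Fbb_p$, where
$p>\max(3,n^4)$. Frobenius acts trivially on $E_0[3]$, so its trace $a$
satisfies $a\equiv2\pmod 3$. Hence $0<|a|\le2\sqrt p<p$. Thus $E_0$ is
ordinary, and $R$ is an imaginary quadratic order
\cite[Chapter V, \S\S3--4]{Sil09}.

If $E$ has CM by an order of conductor $f$, then $fR\subset\End(E)$. So (a)
holds by \eqref{eq-saturated} as soon as $p\nmid f$.

Suppose now that $\End(E)=\Zbb$ and $|\Delta|\le n^2$. We have
$R=\Zbb\oplus\Zbb\alpha$ with $\alpha=(\Delta+\sqrt\Delta)/2$, and
\[
1<\deg\alpha=(\Delta^2-\Delta)/4\le n^4<p.
\]
So $\ker\alpha$ is the reduction of a subgroup $\Gamma\subset E(\Qac)$ of order
at most $n^4$. The curve $E/\Gamma$ reduces to $E_0/\ker\alpha\simeq E_0$,
whence $j(E/\Gamma)-j(E)$ vanishes modulo the chosen place above $\pfrak$. This
difference is not zero. Otherwise $\Gamma$ would be the kernel of an
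endomorphism of $E$, that is $\Gamma=E[m]$ with $m\ge2$, and the basis element
$\alpha$ would be divisible by $m$ in $R$. There are finitely many subgroups
$\Gamma$ of order at most $n^4$, and a nonzero algebraic number vanishes modulo
places above only finitely many primes. So (b) fails for only finitely many
$\pfrak$.
\end{proof}

\subsection{Variant for products of CM elliptic curves}\label{subsec-variant}

In the CM case every endomorphism of the reduction lifts, so several elliptic
curves can be treated together.

\begin{proof}[Proof of Theorem \ref{thm-cm}]
The degree of a CM $j$-invariant is the class number of the corresponding
order. By Heilbronn's theorem \cite{Hei} and the class number formula for
orders, only finitely many have degree at most $d$. Let $E_1,\dots,E_r$
represent the isogeny classes of these elliptic curves; their CM fields are
distinct. Composing factor by factor with fixed isogenies, we find $n=n(c,d)$
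such that each Jacobian $J$ in question has an isogeny, with kernel killed by
$n$, to some $A=E_1^{g_1}\times\dots\times E_r^{g_r}$.

Choose $F$ as in \S\ref{subsec-self} for all the $E_i$ at once. By Lemma
\ref{lem-prime}, some prime $\pfrak$ is admissible for all of them. Their
reductions have distinct endomorphism fields, so they are pairwise
non-isogenous, and $\End(A_0)=\End(A)$. The proof of Proposition \ref{prop-key}
in case (a) therefore applies to $A$. As before, we obtain a curve $D$ over
$\Fbb_p$ of genus $g=\sum g_i$ whose Jacobian is isogenous to $A_0$ over
$\Fbb_{p^2}$. Let $\gamma_i$ be a Frobenius eigenvalue of the reduction of
$E_i$. The pigeonhole principle gives an even $k$ with $0<k\le2\cdot5^r$ such
that all the integers $t_i=\gamma_i^k+\overline\gamma_i^k$ are positive. Then
\[
0\le\#D(\Fbb_{p^k})=p^k+1-\sum_i g_it_i\le p^k+1-g,
\]
so $g$ is bounded.

There are thus finitely many $A$. Each $J$ is a quotient of some $A$ by a
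subgroup of $A[n]$, so there are finitely many $J$. An abelian variety has
finitely many principal polarizations up to automorphism \cite{NN}, and
Torelli's theorem finishes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Auf} R. Auffarth, \emph{A completely decomposable modular Jacobian of
dimension $1777$}, arXiv:2611.16963.

\bibitem{Bay} E. Bayer, \emph{Definite hermitian forms and the cancellation of
simple knots}, Arch. Math. \textbf{40} (1983), 182--185.

\bibitem{BLR} S. Bosch, W. L\"utkebohmert and M. Raynaud, \emph{N\'eron
models}, Springer, 1990.

\bibitem{BCL} I. Bouw, J. Cooley, K. Lauter, E. Lorenzo Garc\'ia, M. Manes,
R. Newton and E. Ozman, \emph{Bad reduction of genus $3$ curves with complex
multiplication}, arXiv:1407.3589.

\bibitem{Chen} J. Chen, \emph{On the Coleman-Oort conjecture},
arXiv:2612.29287.

\bibitem{CLZ} K. Chen, X. Lu and K. Zuo, \emph{On a question of Ekedahl and
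Serre}, arXiv:1703.10377.

\bibitem{DM} P. Deligne and D. Mumford, \emph{The irreducibility of the space
of curves of given genus}, Publ. Math. IH\'ES \textbf{36} (1969), 75--109.

\bibitem{ES} T. Ekedahl and J.-P. Serre, \emph{Exemples de courbes
alg\'ebriques \`a jacobienne compl\`etement d\'ecomposable}, C. R. Acad. Sci.
Paris S\'er. I \textbf{317} (1993), 509--513.

\bibitem{EHR} N. Elkies, E. Howe and C. Ritzenthaler, \emph{Genus bounds for
curves with fixed Frobenius eigenvalues}, Proc. Amer. Math. Soc. \textbf{142}
(2014), 71--84.

\bibitem{GL} E. Goren and K. Lauter, \emph{Class invariants for quartic CM
fields}, Ann. Inst. Fourier \textbf{57} (2007), 457--480.

\bibitem{Hei} H. Heilbronn, \emph{On the class-number in imaginary quadratic
fields}, Quart. J. Math. \textbf{5} (1934), 150--160.

\bibitem{Hoyt} W. Hoyt, \emph{On products and algebraic families of Jacobian
varieties}, Ann. of Math. \textbf{77} (1963), 415--423.

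\bibitem{KLL} P. K{\i}l{\i}\c{c}er, K. Lauter, E. Lorenzo Garc\'ia, R. Newton,
E. Ozman and M. Streng, \emph{A bound on the primes of bad reduction for CM
curves of genus $3$}, arXiv:1609.05826.

\bibitem{Kuk} S. Kukulies, \emph{On Shimura curves in the Schottky locus},
J. Algebraic Geom. \textbf{19} (2010), 371--397.

\bibitem{LRZ} G. Lachaud, C. Ritzenthaler and A. Zykin, \emph{Jacobians among
abelian threefolds: a formula of Klein and a question of Serre},
arXiv:0802.4017.

\bibitem{Lau} K. Lauter, \emph{Geometric methods for improving the upper bounds
on the number of rational points on algebraic curves over finite fields}, with
an appendix by J.-P. Serre, J. Algebraic Geom. \textbf{10} (2001), 19--36.

\bibitem{LRV} E. Lorenzo Garc\'ia, C. Ritzenthaler and F. Rodr\'iguez Villegas,
\emph{An arithmetic intersection for squares of elliptic curves with complex
multiplication}, arXiv:2412.08738.

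\bibitem{NN} M. S. Narasimhan and M. V. Nori, \emph{Polarisations on an abelian
variety}, Proc. Indian Acad. Sci. Math. Sci. \textbf{90} (1981), 125--128.

\bibitem{Park} S. Park, \emph{Decomposability and Mordell-Weil ranks of
Jacobians using Picard numbers}, arXiv:1712.04905.

\bibitem{Ser97} J.-P. Serre, \emph{R\'epartition asymptotique des valeurs
propres de l'op\'erateur de Hecke $T_p$}, J. Amer. Math. Soc. \textbf{10}
(1997), 75--102.

\bibitem{ST} J.-P. Serre and J. Tate, \emph{Good reduction of abelian
varieties}, Ann. of Math. \textbf{88} (1968), 492--517.

\bibitem{Sil86} J. Silverman, \emph{Heights and elliptic curves}, in Arithmetic
geometry, Springer, 1986, 253--265.

\bibitem{Sil09} J. Silverman, \emph{The arithmetic of elliptic curves}, second
edition, Springer, 2009.

\end{thebibliography}

\end{document}
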